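\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lev}{\operatorname{lev}}

\title{Post-selection inference by rerunning the selection,\\ with intervals of minimax length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model has been selected using all of the data, by a rule that may be too complicated to analyze, and confidence intervals are wanted for its coefficients. We construct intervals with finite-sample coverage for every such rule. They leave the selected model as it is, and use the rule only by rerunning it on a logarithmic number of noisier copies of the response. Their length is computed from how far the selected contrast moves in these reruns, and we prove that it is minimax optimal. Suppose that added noise of relative size $\delta$ moves the contrast by $\delta^\gamma$, where $0\le\gamma\le1/2$. If at most $k\le p^{3/5}$ of $p$ variables are selected, the minimax length has order $(k\log p)^{(1-\gamma)/2}$, even for methods with unlimited access to the rule. With no bound on model size and $B$ reruns, $2\log_2p\le B\le p^{1/4}$, it has order $(p/B)^{(1-\gamma)/2}$. At $\gamma=1/2$ this is the square root of the price charged by simultaneous inference, or less. For the lasso on well conditioned designs, our intervals have length $k^{1/4}$ up to logarithms.
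\end{abstract}

\section{Introduction}

We observe a fixed $n\times p$ matrix $\bX$ and a response
\[
y=\mu+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2\mathbf I_n),
\]
with $\sigma$ known and $\mu$ arbitrary. A selection rule returns a set $\hat M=\hat M(y)$ of linearly independent columns. The effect of a variable $j$ in a model $M$ is summarized by its partial regression coefficient
\[
\beta_j^{(M)}=\eta_j(M)^\top\mu,\qquad \eta_j(M)=\bX_M(\bX_M^\top\bX_M)^{-1}e_j .
\]
We call $\eta_j(M)$ the \emph{contrast}. It depends on the data through $\hat M$, so the usual interval for $\beta_j^{(\hat M)}$ is not valid.

Liu, Markovic and Tibshirani \cite{LMT} identified this dependence, which they call target formation, as the expensive part of data exploration. They argued that the expense comes from the instability of $\hat M$, and shortened their intervals by switching to more stable targets. They also described a recipe for black-box rules whose only limit is how often the rule can be rerun. This leaves two questions. What does a given amount of instability really cost, if we keep the original targets? And what can a given number of reruns buy?

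Consider an analyst who has run a cross-validated lasso, followed by backward elimination, and has kept at most $k$ variables. Her options are these.
\begin{itemize}
\item She can condition on the selection. Coverage is then exact, but there is no bound on length.
\item She can protect against all models of size $k$ at once. In the worst case this multiplies the standard error by a factor of order $\sqrt{k\log p}$, even if her rule is very stable.
\item She can start again on split or noisy data. The intervals are then short, but they concern a different model.
\end{itemize}
We propose a fourth option. Run the same rule on a sequence of increasingly noisy copies of $y$, and write the original contrast as the sum of the successive changes. Each change can be evaluated on data independent of it. That evaluation is imprecise when little noise has been added, but then the change is usually small. In short:

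\bigskip
\noindent\textsc{\textbf{Length $\approx$ sum over noise levels of (change in the contrast)$/$(noise added)}}
\bigskip

\noindent The paper makes this precise and shows that it cannot be improved in order.
\begin{enumerate}
\item Section \ref{sec:ladder} constructs the intervals. They are valid for every rule, design and mean. Stability is measured from the reruns and is never assumed for coverage.
\item Section \ref{sec:budget} shows how further reruns shorten the intervals when the model is large.
\item Section \ref{sec:lower} proves matching lower bounds for all methods. Together these results give Theorem \ref{thm:main} below.
\end{enumerate}
Section \ref{sec:lasso} applies the method to the lasso.

\subsection{Review and Critique of Existing Approaches}

\emph{Conditional inference.} The truncated Gaussian intervals of \cite{Lee} can have infinite expected length \cite{KL}. For the lasso with a Gaussian design and $p$ proportional to $n$, Ota \cite{Ota} shows that they are typically of order $\sqrt n$ times longer than the naive ones. He also gives conservative intervals of expected length $O(\log n)$ for that design when $p/n$ tends to a limit below one. Black-box versions of the conditional approach \cite{MTT,LMVT} learn the selection probability from reruns, and their validity depends on learning it accurately.

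\emph{Simultaneous inference.} The PoSI intervals of Berk et al.\ \cite{Berk} are valid for every rule. Their multiplier can be of order $\sqrt p$, and it can grow like $\sqrt{k\log(p/k)}$ for sparse models even in well conditioned designs \cite{BBN}. Hybrid \cite{AKM,McC} and locally simultaneous \cite{ZF} intervals improve on PoSI when the selection is fairly clear cut. They need a description of the selection event or of the plausible selections. Our coverage guarantee is unconditional, as theirs is.

\emph{Randomization.} Selecting on noisy data \cite{TT,RY,Leiner,ZJ} gives short intervals for a modified selection. We use the Gaussian split of \cite{RY,Leiner}, but only after the selection has been made.

Several other ideas are borrowed. Telescoping over scales is the device of chaining, used to bound selection bias in \cite{AAV}, and of multilevel Monte Carlo \cite{Giles}. The closest work to Section \ref{sec:budget} is that of Feldman, Kale, Majid and Talwar \cite{FKMT}, who estimate data-dependent probabilities by combining sample amplification \cite{AGSV} with iterative updates. That section has the same outline, and its random starting time is an online-to-batch conversion \cite{CCG}. Limits of black-box procedures were studied for stability testing in \cite{KB}. To our knowledge the adaptive intervals, the lower bounds in terms of stability and reruns, and the resulting minimax rates are new.

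\subsection{Pricing a Rule: Size, Instability and Reruns}

Let $\mathcal E$ be the column space of $\bX$, let $d\le p$ be its dimension, and let $P$ be the projection onto it. A rule is a measurable map $z\mapsto\hat M(z)$. It may use a random seed that is independent of $y$ and is held fixed across reruns. Probabilities and expectations average over the seed.

To state the minimax result, consider one designated variable that the rule always keeps, and let $\eta(z)$ be its contrast in the model $\hat M(z)$. We say that the pair (rule, $\mu$) is \emph{$\gamma$-stable} if $\|\eta(z)\|\le2$ for all $z$ and
\begin{equation}\label{eq:stable}
\E\|\eta(y+\sigma\delta w)-\eta(y)\|^2\le16\,\delta^{2\gamma}\quad\text{for all }\delta>0,\qquad w\sim\mathcal N(0,P).
\end{equation}
The bound on $\|\eta\|$ fixes the units, making the naive standard error at most $2\sigma$. For $\gamma=0$, condition \eqref{eq:stable} is then automatic. The value $\gamma=1/2$ is natural for a discrete choice. It arises when each borderline variable changes status with probability proportional to $\delta$, and these changes move $\eta$ in roughly orthogonal directions.

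A \emph{method with $B$ reruns} sees $\bX$, $\sigma$, $y$ and $\hat M(y)$. It may evaluate $\hat M$ at $B$ further points, chosen adaptively and at random, and it then reports an interval for $\eta(y)^\top\mu$. When $B=\infty$ it sees the whole map $\hat M$. Define
\[
\mathcal L(p,k,B,\gamma)=\sup_{\bX}\ \inf_{\text{methods}}\ \sup_{(\text{rule},\,\mu)}\ \E[\text{length}]/\sigma .
\]
The first supremum is over designs with $p$ columns. The last is over $\gamma$-stable pairs whose rule selects at most $k$ variables. The infimum is over methods with $B$ reruns that have coverage at least $1-\alpha$ for all these pairs.

\begin{theorem}\label{thm:main}
Fix $0<\alpha\le0.1$. There are positive constants $c,C,p_0$, depending only on $\alpha$, such that the following hold for $p\ge p_0$, $0\le\gamma\le1/2$ and $2\log_2p\le B\le\infty$.
\begin{enumerate}
\item[(a)] If $41\le k\le p^{3/5}$, then
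\[
c\,(k\log p)^{(1-\gamma)/2}\le\mathcal L(p,k,B,\gamma)\le C\,(k\log p)^{(1-\gamma)/2}.
\]
\item[(b)] With no restriction on model size,
\[
c\,\max\{p/B,\ p^{2/3}\}^{(1-\gamma)/2}\le\mathcal L(p,p,B,\gamma)\le C\,\max\{p/B,\ p^{3/4}\}^{(1-\gamma)/2}.
\]
In particular the order is exactly $(p/B)^{(1-\gamma)/2}$ when $B\le p^{1/4}$.
\end{enumerate}
The upper bounds are attained by explicit intervals that do not use $\gamma$ and that keep their coverage whether or not the rule is stable.
\end{theorem}

Part (a) says that for sparse models a logarithmic number of reruns is as useful, in the minimax sense, as complete knowledge of the rule. It also says that adapting to unknown stability costs only a constant. From now on we rescale so that $\sigma=1$.

\section{Inference for an arbitrary rule}\label{sec:ladder}

We allow the rule to return $q$ contrasts $\eta_1(z),\dots,\eta_q(z)\in\mathcal E$, and we cover all of the targets $\theta_j=\eta_j(y)^\top\mu$ simultaneously. To treat every selected coefficient, take $q=p$ and let $\eta_j(z)$ be the contrast of $j$ in $\hat M(z)\cup\{j\}$, or zero if these columns are dependent. For $j\in\hat M(y)$ this gives the usual partial target. Write $\ell=\log(2eq)$.

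Let $W_t$ be a standard Brownian motion in $\mathcal E$, independent of the data and the seed, and set
\[
y_t=y+W_t,\qquad \xi_t=y-W_t/t .
\]
We run the rule on $y_t$ and use $\xi_t$ as a holdout. Choose $\Delta\in(0,1]$. Put $t_0=0$ and $t_i=4^{i-1}\Delta$ for $i\ge1$, and let $I$ be the first index with $t_I\ge1$. This calls for $I\le2+\log_4(1/\Delta)$ reruns. Define
\[
h_{ij}=\eta_j(y_{t_i})-\eta_j(y_{t_{i+1}})\quad(0\le i<I),\qquad h_{Ij}=\eta_j(y_{t_I}),
\]
so that $\eta_j(y)=\sum_{i=0}^Ih_{ij}$.

The piece $h_{0j}$ depends on $y$ itself and has no holdout. A \emph{closing step} for it is a statistic $\tilde\mu$ and a constant $K$ such that
\begin{equation}\label{eq:close}
\Prob\left(|h_{0j}^\top(\tilde\mu-\mu)|\le K\|h_{0j}\|\text{ for all }j\right)\ge1-\alpha/2 .
\end{equation}
Let $\alpha_i=\alpha/\{4i(i+1)\}$ for $1\le i<I$, let $\alpha_I=\alpha/4$, and let $\tau_i=\Phi^{-1}(1-\alpha_i/(2q))$. Our intervals are $\hat\theta_j\pm R_j$, where
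\begin{equation}\label{eq:interval}
\hat\theta_j=h_{0j}^\top\tilde\mu+\sum_{i=1}^Ih_{ij}^\top\xi_{t_i},\qquad
R_j=K\|h_{0j}\|+\sum_{i=1}^I\tau_i\sqrt{1+1/t_i}\;\|h_{ij}\| .
\end{equation}

\begin{proposition}\label{prop:cover}
For every rule, design and mean, and for any closing step,
\[
\Prob\left(|\hat\theta_j-\theta_j|\le R_j\text{ for all }j\right)\ge1-\alpha .
\]
\end{proposition}

\begin{proof}
For $s\ge t>0$ we have $\operatorname{Cov}(P\xi_t,y_s)=P-t^{-1}\,tP=0$. Hence $P\xi_t\sim\mathcal N(P\mu,(1+1/t)P)$ is independent of $(y_s)_{s\ge t}$ and of the seed. For $i\ge1$, the vector $h_{ij}$ lies in $\mathcal E$ and is a function of the seed and of $(y_s)_{s\ge t_i}$. Given these,
\[
h_{ij}^\top(\xi_{t_i}-\mu)\sim\mathcal N\left(0,(1+1/t_i)\|h_{ij}\|^2\right).
\]
So this error exceeds its term in $R_j$ with probability at most $\alpha_i/q$. A union bound over $i$ and $j$ costs $\sum_i\alpha_i\le\alpha/2$, and \eqref{eq:close} costs another $\alpha/2$. The errors of the pieces add up to $\hat\theta_j-\theta_j$.
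\end{proof}

If no rerun changes the contrast, only the last term of $R_j$ remains, and $R_j\le\sqrt2\,\Phi^{-1}(1-\alpha/(8q))\|\eta_j(y)\|$. This is about $\sqrt2$ times the Bonferroni half-length.

\subsection{How to Close the Sum?}

The simplest closing step is a simultaneous bound. Its large constant now multiplies the small vector $h_{0j}$ and not the whole contrast.

\begin{proposition}\label{prop:posi}
For any $\Delta$, \eqref{eq:close} holds with $\tilde\mu=y$ and $K=\sqrt d+\sqrt{2\log(2/\alpha)}$. If every contrast lies in the span of at most $k$ columns, it also holds with $K=\sqrt{2k}+\sqrt{2\log(2p^{2k}/\alpha)}$.
\end{proposition}

\begin{proof}
By Gaussian concentration, the projection of $\varepsilon$ on a subspace of dimension at most $r$ has norm above $\sqrt r+\sqrt{2x}$ with probability at most $e^{-x}$. For the first claim apply this to $\mathcal E$. For the second, $h_{0j}$ lies in the span of some $\min(2k,p)$ columns, and there are at most $p^{2k}$ such spans.
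\end{proof}

With this closing step we take $\Delta=\min(1,\ell/K^2)$.

\subsection{Length of the intervals}

\begin{proposition}\label{prop:length}
If $q=1$ and the pair (rule, $\mu$) is $\gamma$-stable with $0\le\gamma\le1/2$, then
\[
\E R_1\le4K\Delta^{\gamma/2}+C_\alpha\Delta^{-(1-\gamma)/2}.
\]
In particular $\E R_1=O(K^{1-\gamma})$ when $\Delta$ is of order $K^{-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:stable}, $\E\|h_{01}\|\le4\Delta^{\gamma/2}$. For $1\le i<I$, the triangle inequality through $\eta(y)$ gives
\[
\E\|h_{i1}\|\le4t_i^{\gamma/2}+4t_{i+1}^{\gamma/2}\le10\,t_i^{\gamma/2},
\]
and $1+1/t_i\le2/t_i$. These levels therefore contribute at most
\[
10\sqrt2\,\Delta^{-(1-\gamma)/2}\sum_{1\le i<I}\tau_i\,2^{-(i-1)(1-\gamma)} .
\]
The sum is bounded in terms of $\alpha$, because $1-\gamma\ge1/2$ and $\tau_i^2\le2\log(8i(i+1)/\alpha)$. The last level contributes at most $2\sqrt2\,\tau_I$, which depends only on $\alpha$.
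\end{proof}

\section{Inference with a larger budget of reruns}\label{sec:budget}

When the model can be large, Proposition \ref{prop:posi} gives only $K\approx\sqrt d$. We now use $B$ further reruns to reduce this to order $\sqrt{d/B}$.

The idea is to move from a noisier copy back toward $y$, correcting an estimate of $\mu$ along each contrast that we meet. A large correction removes a large part of a squared error that starts near $d$, so few corrections can be large. The last contrast, the one we care about, cannot be corrected. But a change of order $1/\sqrt d$ in the noise variance is hard to detect, so the last step behaves like a typical one.

Let $B\ge1$ be an integer with
\begin{equation}\label{eq:budget}
B^2\ell\sqrt{\log(4/\alpha)}\le\sqrt d,\qquad\text{and set }\Delta=B\ell/d .
\end{equation}
Write $z_s=y_{s\Delta}$. Let $u_{sj}$ be the unit vector along $\eta_j(z_s)-\eta_j(z_{s+1})$, or zero if the difference vanishes. Thus $u_{0j}$ is the direction of $h_{0j}$. The closing step is as follows.
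\begin{enumerate}
\item Draw $r$ uniformly from $\{0,\dots,B-1\}$, and set $\tilde\mu=z_r$.
\item For $s=r,r-1,\dots,1$, form $\zeta_s=z_s-(z_s-z_{s-1})/\Delta$. Among $u_{s1},\dots,u_{sq}$ choose the $u$ that maximizes $|u^\top(\zeta_s-\tilde\mu)|$, and make the Kaczmarz update
\[
\tilde\mu\leftarrow\tilde\mu+uu^\top(\zeta_s-\tilde\mu).
\]
\end{enumerate}
This runs the rule on $z_1,\dots,z_{r+1}$, which is at most $B$ reruns.

\begin{proposition}\label{prop:kacz}
For every rule, design and mean, this $\tilde\mu$ satisfies \eqref{eq:close} with $K=32\sqrt{d/(\alpha B)}$.
\end{proposition}

\begin{proof}
Condition on the seed and on $(\mathbf I-P)y$, and identify all vectors with their projections on $\mathcal E$. Put $v_s=1+s\Delta$ and $x=\log(4/\alpha)>1$. By \eqref{eq:budget}, $B\Delta\le1/\sqrt{dx}\le1$.

\emph{Most steps have small error.} Consider an auxiliary run started at $r=B$. Let $\mu_s$ be its estimate just before step $s$, and let $\mu_0$ be its final estimate. Define
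\[
e_s=\max_j|u_{sj}^\top(\mu_s-\mu)|,\qquad n_s=\max_j|u_{sj}^\top(\zeta_s-\mu)| .
\]
Given $z_s,z_{s+1},\dots$, the $u_{sj}$ are fixed. By the Brownian bridge formula, $\zeta_s-\mu$ is then Gaussian with mean $(1-1/v_s)(z_s-\mu)$ and covariance $v_{s-1}(v_s\Delta)^{-1}\mathbf I$. The expected squared norm of this mean is at most $(B\Delta)^2d\le1$. The largest square of $q$ standard normal variables has expectation at most $\int_0^\infty\min(1,2qe^{-t/2})\,dt=2\ell$. Therefore
\[
\E n_s^2\le2+4\ell/\Delta\le6d/B .
\]
The direction $u$ chosen at step $s$ satisfies $|u^\top(\mu_s-\mu)|\ge e_s-2n_s$, and
\[
\|\mu_{s-1}-\mu\|^2=\|\mu_s-\mu\|^2-\{u^\top(\mu_s-\mu)\}^2+\{u^\top(\zeta_s-\mu)\}^2 .
\]
It follows that $e_s^2\le2\|\mu_s-\mu\|^2-2\|\mu_{s-1}-\mu\|^2+10n_s^2$. Summing over $s$ gives
\begin{equation}\label{eq:potential}
\sum_{s=1}^B\E e_s^2\le2dv_B+60d\le64d .
\end{equation}

\emph{The last step is typical.} Let $Q_v$ be the law of $(y,W)$ when $y\sim\mathcal N(\mu,v\mathbf I)$. Let $F_r$ be the event that the run started at $r$ ends with $\max_j|u_{0j}^\top(\tilde\mu-\mu)|>K$. The increments of the path after time $s\Delta$ are independent of $z_s\sim\mathcal N(\mu,v_s\mathbf I)$, and the updates do not involve the variance. Hence
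\[
Q_{v_s}(F_{B-s})=\Prob(e_s>K),\qquad s=1,\dots,B.
\]
For $v=1+t$ with $0\le t\le1/\sqrt{dx}$,
\[
\log\frac{dQ_1}{dQ_v}=\frac d2\log(1+t)-\frac{t\,\|y-\mu\|^2}{2(1+t)} .
\]
Under $Q_1$, we have $\|y-\mu\|^2\ge d-2\sqrt{dx}$ except with probability $e^{-x}=\alpha/4$ \cite[Lemma 1]{LM}. On that event the log ratio is at most $dt^2/4+t\sqrt{dx}\le5/4<\log4$. So $Q_1(F)\le\alpha/4+4Q_v(F)$ for every event $F$. Averaging over $r$, and using Markov's inequality with \eqref{eq:potential},
\[
\frac1B\sum_{r=0}^{B-1}Q_1(F_r)\le\frac\alpha4+\frac{256\,d}{BK^2}=\frac\alpha2 .\qedhere
\]
\end{proof}

\section{Lower bounds for all methods}\label{sec:lower}

We build a stable rule whose selected variables are sometimes the true signal, and sometimes a random draw from the posterior distribution of the signal. The two cases produce very different targets. They cannot be told apart, because the region in which a model is selected has the same shape in both.

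\begin{proposition}\label{prop:lower}
Let $\alpha\le0.1$ and $0\le\gamma\le1/2$. Let $L\ge40$, $m\ge16$ and $N$ be integers, and put $D=\frac12L\log m$. If
\[
L\le k-1,\qquad NLm\le p-1,\qquad N\ge50\min\{B+1,\ 120\sqrt D\},
\]
then $\mathcal L(p,k,B,\gamma)\ge D^{(1-\gamma)/2}/200$.
\end{proposition}

\begin{proof}
\emph{The design.} We use a variant of the worst-case design of \cite{Berk}. Take $n=p$, index the coordinates by $0,\dots,p-1$, and set
\[
x_0=e_0,\qquad x_l=e_l-\rho e_0\quad(l\ge1),\qquad \rho^2=D^{-\gamma}/(2L).
\]
The designated variable is $0$. Its contrast in a model $M\ni0$ is $e_0+\rho\sum_{l\in M\setminus\{0\}}e_l$.

\emph{The prior.} Divide coordinates $1,\dots,NLm$ into $N$ blocks, each made of $L$ groups of size $m$. A \emph{pattern} $u$ in a block picks one coordinate from each group, and we identify it with its indicator vector. Let $a^2=\frac12\log m$, so that $D=La^2$. Draw independent uniform patterns $U_b$. Set $\mu=aU_b$ on block $b$, and $\mu=0$ elsewhere. The posterior of $U_b$ given $y=z$ is $\pi(u\mid z)\propto\exp(au^\top z)$. Write $T(u,z)=\log\pi(u\mid z)$. We need three facts.

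First, let $V_b$ be a fresh draw from the posterior of $U_b$ given $y$. The mutual information in one group is at most $a^2/2$. By Fano's inequality, $V_b$ agrees with $U_b$ in that group with probability at most $(a^2/2+\log2)/\log m\le1/2$. The groups are independent, so Hoeffding's inequality gives
\begin{equation}\label{eq:apart}
\Prob(V_b^\top U_b>3L/4)\le e^{-L/8}<0.007 .
\end{equation}

Second, differentiation in $z$ gives $\|\nabla T\|^2\le2D$ and $-D\le\operatorname{tr}\nabla^2T\le0$. By It\^o's formula, for fixed $u$ and $z$ and standard normal $w$,
\begin{equation}\label{eq:ito}
\E|T(u,z+\delta w)-T(u,z)|\le\delta\sqrt{2D}+\delta^2D/2 .
\end{equation}

Third, let $\phi$ be uniform on $[0,1)$ and define $\lev(u,z)=\lfloor4T(u,z)+\phi\rfloor$. By symmetry the law of $T(U_b,y)$ given $U_b$ does not depend on $U_b$. By the Gaussian Poincar\'e inequality its variance is at most $2D$. Chebyshev's inequality then gives a fixed set $\mathcal I$ of at most $80\sqrt{2D}+3\le120\sqrt D$ integers with
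\begin{equation}\label{eq:window}
\Prob(\lev(U_b,y)\in\mathcal I)\ge0.99 .
\end{equation}

\emph{The rule.} For each $\mu$ in the support of the prior we define a rule. Its seed consists of $\phi$ and a Poisson process $\Pi$ of \emph{tickets} $(b,u,i)$, where $u$ is a pattern in block $b$ and $i\in\mathcal I$. Put $\nu=1/(2N)$. Given $\phi$, there are two independent kinds of ticket:
\begin{itemize}
\item \emph{genuine} tickets, with intensity $\nu\,\mathbf1\{u=U_b\}$;
\item \emph{decoys}, with intensity $\nu\,e^{(i-\phi)/4}$, which does not depend on $\mu$.
\end{itemize}
A ticket is \emph{active} at $z$ if $\lev(u,z)=i$. If exactly one ticket is active, counting multiplicity, the rule selects variable $0$ and the variables of its pattern $u$. The target is then $\rho a\,u^\top U_b$. Otherwise the rule selects variable $0$ alone. The output does not depend on the kind of the ticket.

For an active ticket,
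\begin{equation}\label{eq:decoy}
e^{-1/4}\pi(u\mid z)\le e^{(i-\phi)/4}\le\pi(u\mid z).
\end{equation}
So at every $z$ the number of active tickets is Poisson with mean at most $2N\nu=1$.

\emph{The rule is stable.} It selects at most $L+1$ variables, and $\|\eta\|^2\le3/2$. Any two of its contrasts have squared distance at most $2\rho^2L=D^{-\gamma}$.

Fix $z$, and put $z'=z+\delta w$ and $x=\delta\sqrt D$. For this paragraph only, replace $\mathcal I$ by all the integers, which just adds tickets. Over $\phi$, the level of $u$ differs at $z$ and $z'$ with probability at most $4|T(u,z')-T(u,z)|$. By \eqref{eq:ito} and \eqref{eq:decoy}, the expected number of tickets active at $z$ but not at $z'$ is at most $4(\sqrt2x+x^2/2)$. The fractional part of $4T+\phi$ is uniform, so the expected number of active tickets is the same at every point. Hence the same bound holds for tickets active at $z'$ but not at $z$.

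The output therefore changes with probability at most $\min(1,16x)\le16x^{2\gamma}$. This gives $\E\|\eta(z')-\eta(z)\|^2\le16\delta^{2\gamma}$ at every $z$, and \eqref{eq:stable} follows.

\emph{Removing the evidence.} Fix a method with coverage $1-\alpha$. All probabilities below also average over the prior and over the method's randomness.

Let $\Pi^b$ be $\Pi$ with the genuine tickets of block $b$ deleted. Let $\mathcal C_b(u)$ be the interval reported when the tickets are $\Pi$ together with one extra ticket $(b,u,\lev(u,y))$. Let $\mathcal C_b^*(u)$ be the interval reported when $\Pi^b$ replaces $\Pi$. Define the event
\[
A_b(u)=\{\lev(u,y)\in\mathcal I,\ \text{and no ticket of }\Pi^b\text{ is active at }y\}.
\]
Take $u=U_b$ or $u=V_b$. The two runs agree unless a deleted ticket is active at $y$ or at a point queried in the starred run. Given $\mu$ and $\phi$, the deleted tickets are independent of the starred run. At most $\min(B+1,|\mathcal I|)$ levels are involved, each with intensity $\nu$. So this exception has probability at most
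\begin{equation}\label{eq:except}
\nu\min(B+1,|\mathcal I|)\le0.01 .
\end{equation}
The bound also covers $B=\infty$, since then $\nu|\mathcal I|$ bounds the probability that any ticket was deleted.

\emph{The error probability.} We use Mecke's formula \cite[Theorem 4.1]{LP}. For a Poisson process with intensity $\Lambda$ on a finite set, and $f\ge0$, it states that
\[
\E\sum_{g\in\Pi}f(g,\Pi)=\sum_g\Lambda(g)\,\E f(g,\Pi+g).
\]
Apply it, given $\mu$, $y$ and $\phi$, to the event that exactly one ticket is active at $y$ and the interval misses its target. Genuine tickets contribute with $u=U_b$. By \eqref{eq:decoy}, decoys contribute at least $e^{-1/4}$ times as much weight as a posterior draw $u=V_b$. With \eqref{eq:except} we obtain
\[
\alpha\ge\nu e^{-1/4}\sum_{b=1}^N\Big[\Prob\big(A_b(U_b),\ \rho aL\notin\mathcal C_b^*(U_b)\big)+\Prob\big(A_b(V_b),\ \rho aV_b^\top U_b\notin\mathcal C_b^*(V_b)\big)-0.02\Big].
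\]
The process $\Pi^b$ depends on $\mu$ only through the other blocks. Thus, given $y$, $\phi$, $\Pi^b$ and the method's randomness, $U_b$ and $V_b$ are independent draws from the same distribution. We may therefore replace $U_b$ by $V_b$ in the first probability. Both probabilities now concern the single interval $\mathcal C_b^*(V_b)$.

Outside the event in \eqref{eq:apart}, the two targets differ by at least
\[
\rho aL/4\ge r_0:=D^{(1-\gamma)/2}/6 ,
\]
and an interval shorter than $r_0$ must miss one of them. Let $s_b$ be the probability that $A_b(V_b)$ occurs and $\mathcal C_b^*(V_b)$ has length at least $r_0$. Let $\bar s$ be the average of the $s_b$. By \eqref{eq:window} and the Poisson bound, $\Prob(A_b(V_b))\ge0.99/e>0.364$. Hence
\[
0.1\ge\alpha\ge\tfrac12e^{-1/4}\,(0.364-0.007-\bar s-0.02),
\]
which forces $\bar s\ge0.08$.

Finally, apply Mecke's formula to the genuine tickets alone, and use \eqref{eq:except} and the same exchange of $U_b$ and $V_b$. The reported interval has length at least $r_0$ with probability at least $\nu\sum_b(s_b-0.01)\ge0.035$. So for some $\mu$ its expected length is at least $0.035\,r_0\ge D^{(1-\gamma)/2}/200$.
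\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bounds.} Use \eqref{eq:interval} with $q=1$. Coverage is Proposition \ref{prop:cover}. For (a), Proposition \ref{prop:posi} gives $K^2$ of order $k\log p$.

For (b), use Proposition \ref{prop:kacz} with the largest integer $B'\le B/2$ that satisfies \eqref{eq:budget}. Then $K^2\le C\max(d/B,d^{3/4})$, and $d\le p$. If no such $B'\ge1$ exists, then $d$ is bounded in terms of $\alpha$, and Proposition \ref{prop:posi} gives a bounded $K$.

In each case $\Delta$ is of order $K^{-2}$, so Proposition \ref{prop:length} gives the stated length. Also $I\le\log_2p\le B/2$ for large $p$, so the budget is respected.

\emph{Lower bounds.} Apply Proposition \ref{prop:lower}. For (a), take
\[
L=k-1,\qquad N=\lceil6000\sqrt{L\log p}\,\rceil,\qquad m=\lfloor(p-1)/(NL)\rfloor .
\]
Since $k\le p^{3/5}$, we have $m\ge p^{1/20}$ for large $p$. Hence $D\ge(k-1)(\log p)/40$.

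For (b), take $m=16$. When $B\le p^{1/3}$, the choice $N=50(B+1)$ and $L=\lfloor(p-1)/(16N)\rfloor$ gives $D\ge cp/B$. For any $B$, the choice $L=\lfloor c'p^{2/3}\rfloor$ and $N=\lceil6000\sqrt D\,\rceil$, with $c'$ a small constant, gives $D\ge cp^{2/3}$.
\end{proof}

\section{The lasso revisited}\label{sec:lasso}

Let $\hat\beta(z)$ minimize $\frac12\|z-\bX\beta\|^2+\lambda\|\beta\|_1$ for a fixed $\lambda>0$, and let $\hat M(z)$ be its support. We assume that the columns are in general position, so that $\hat\beta(z)$ is unique. Take $q=p$. Let $\eta_j(z)$ be the contrast of $j$ in $\hat M(z)\cup\{j\}$ when $|\hat M(z)|\le k$, and zero otherwise. Use the second bound of Proposition \ref{prop:posi}, with $k+1$ in place of $k$.

\begin{proposition}\label{prop:lasso}
Let $p\ge2$ and $1\le k\le p$. Suppose that $\bX_S^\top\bX_S$ has eigenvalues in $[1/\kappa,\kappa]$ whenever $|S|\le2k+1$. Suppose also that $\Prob(|\hat M(\mu+s\varepsilon)|>k)\le p^{-2}$ for $1\le s\le3$. Then for each $j$ and $0<\delta\le2$,
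\begin{equation}\label{eq:lasso}
\E\|\eta_j(y+\delta w)-\eta_j(y)\|^2\le C_\kappa\left\{(\delta+\delta^2\sqrt k)\log p+p^{-2}\right\}.
\end{equation}
The simultaneous intervals \eqref{eq:interval} use $O(\log(ek))$ reruns, and for each $j$
\[
\E R_j\le C_{\kappa,\alpha}\,k^{1/4}\log p\,\log(ek).
\]
\end{proposition}

The proof is in Appendix \ref{app:lasso}. The proposition allows $p>n$ and does not assume a linear model. For a well conditioned design with $p\le n$ we may take $k=p$, and then there is no condition on $\mu$ or $\lambda$ at all.

The assumptions matter only for length. If $\lambda$ is chosen by cross-validation, or the active set is pruned afterwards, we rerun the whole pipeline and Proposition \ref{prop:cover} still applies. The half-length $R_j$ then reports what the extra steps have cost.

\section{Further topics}

The cost of target formation can be read off from reruns. For sparse models, a rule with stability exponent $\gamma$ pays the power $1-\gamma$ of the simultaneous multiplier, and no method pays less over that class of rules. Several limits of these results should be stated.
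\begin{itemize}
\item For unrestricted model size and $B>p^{1/4}$, the bounds in Theorem \ref{thm:main}(b) do not match. With unlimited reruns they are $p^{(1-\gamma)/3}$ and $p^{3(1-\gamma)/8}$. We do not know the right exponent.
\item The lower bounds are worst cases over a class. A method built for one particular rule, such as the lasso, may be shorter.
\item Coverage is simultaneous over the reported targets but is not conditional on $\hat M$. It requires Gaussian errors with known variance. The intervals depend on the simulated noise, although the selected model and the targets do not.
\item We have not optimized constants or run simulations. The constant in Proposition \ref{prop:kacz} makes that step useful only in very high dimension. In moderate dimension one can split $\alpha$ and intersect \eqref{eq:interval} with the PoSI intervals.
\end{itemize}

\appendix
\section{Stability of the lasso contrast}\label{app:lasso}

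We prove Proposition \ref{prop:lasso}. The lasso depends on $z$ only through $Pz$, so we may take $w\sim\mathcal N(0,\mathbf I_n)$. Put $y'=y+\delta w$, $\mathcal A=\{z:|\hat M(z)|\le k\}$ and $A=\sqrt{6\log p}$. The constant $C_\kappa$ may change from line to line.

\medskip
\emph{Only variables that enter or leave move the contrast.} Write $\eta_j(S)=\bX_Sv(S)$, where $v(S)=(\bX_S^\top\bX_S)^{-1}e_j$. Then $\|v(S)\|\le\kappa$ and $\|\eta_j(S)\|^2\le\kappa$. If $j\in S_0\subset S$, then $\bX_{S_0}^\top\eta_j(S)=e_j$, so $\eta_j(S_0)$ is the projection of $\eta_j(S)$ on the span of $\bX_{S_0}$. Hence $\|\eta_j(S)-\eta_j(S_0)\|^2\le\kappa\sum_{l\in S\setminus S_0}v_l(S)^2$.

For $y,y'\in\mathcal A$, let $S=\hat M(y)\cup\{j\}$, $S'=\hat M(y')\cup\{j\}$ and $S_0=S\cap S'$. We get
\begin{equation}\label{eq:move}
\|\eta_j(y)-\eta_j(y')\|^2\le2\kappa\sum_{l\in S\setminus S'}v_l(S)^2+2\kappa\sum_{l\in S'\setminus S}v_l(S')^2 .
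\end{equation}

\medskip
\emph{Each coefficient moves little.} For $z,z'\in\mathcal A$ put $g=\hat\beta(z)-\hat\beta(z')$. The KKT conditions and monotonicity of the subgradient give $\|\bX g\|^2\le(z-z')^\top\bX g$. Since $g$ has at most $2k$ nonzero entries,
\begin{equation}\label{eq:lip}
\|g\|\le\sqrt\kappa\,\|z-z'\|,\qquad\|g\|\le\kappa\sqrt{2k}\,\|\bX^\top(z-z')\|_\infty .
\end{equation}
Extend each $\hat\beta_l$ from $\mathcal A$ to a $\sqrt\kappa$-Lipschitz function $f_l$ on $\mathbb R^n$.

Let $\varepsilon_t=\varepsilon\cos t+w\sin t$, $\vartheta=\arctan\delta\le\delta$ and $s=\sqrt{1+\delta^2}$. Then $y'=\mu+s\varepsilon_\vartheta$. Put $y''=\mu+\varepsilon_\vartheta$. Following Pisier \cite{Pisier}, write
\[
f_l(y'')-f_l(y)=\int_0^\vartheta\nabla f_l(\mu+\varepsilon_t)^\top\dot\varepsilon_t\,dt ,
\]
where $\varepsilon_t$ and $\dot\varepsilon_t$ are independent standard normal vectors. By Jensen's inequality this difference is sub-Gaussian with variance proxy $\kappa\delta^2$. So, outside an event of probability $O(p^{-2})$:
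\begin{itemize}
\item $y$, $y'$ and $y''$ lie in $\mathcal A$;
\item $|f_l(y'')-f_l(y)|\le\sqrt\kappa\,\delta A$ for all $l$;
\item $|x_l^\top\varepsilon|\le A\|x_l\|$ and $|x_l^\top\varepsilon_\vartheta|\le A\|x_l\|$ for all $l$.
\end{itemize}
Apply the second bound of \eqref{eq:lip} to $y'-y''=(s-1)\varepsilon_\vartheta$, using $s-1\le\delta^2/2$. On the good event,
\[
\|\hat\beta(y')-\hat\beta(y)\|_\infty\le b:=C_\kappa(\delta+\delta^2\sqrt k)A .
\]
Every variable that appears in \eqref{eq:move} therefore has a coefficient of size at most $b$ in the fit where it is active.

\medskip
\emph{Small coefficients are rare.} Let $Z\sim\mathcal N(\mu,s^2\mathbf I)$ with any $s\ge1$. Condition on the active set and signs at $Z$, and fix an active variable $l$. Condition also on the component of $Z$ orthogonal to $x_l$. By the KKT conditions, moving $Z$ along $x_l$ changes only $\hat\beta_l$ and leaves the residual fixed, until $\hat\beta_l$ reaches zero.

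Thus $\chi=\operatorname{sign}(\hat\beta_l)\,x_l^\top(Z-\mu)/\|x_l\|$ is $\mathcal N(0,s^2)$ truncated to a half-line $(\chi_0,\infty)$, and $|\hat\beta_l|=(\chi-\chi_0)/\|x_l\|$. At points $\chi\le sA$, its density is at most the standard normal hazard rate at $A$, which is at most $A+1$. The conditional probability that $|\hat\beta_l|\le b$ and $\chi\le sA$ is therefore at most $\sqrt\kappa\,b(A+1)$.

The weights $v_l$ are fixed by the active set, and their squares sum to at most $\kappa^2$. Apply the bound with $Z=y$ to the first sum in \eqref{eq:move}, and with $Z=y'$ to the second. The bad event contributes at most $C_\kappa p^{-2}$. This proves \eqref{eq:lasso}.

\medskip
\emph{Length.} Here $K^2$ is of order $k\log p$ and $\ell$ is of order $\log p$. So $\Delta$ is of order $1/k$, $I=O(\log(ek))$, and every $\tau_i$ is $O(\sqrt{\log p})$. All $t_i$ are below $4$, so \eqref{eq:lasso} applies at every level. Its $p^{-2}$ term is negligible, because $t_1\ge c/p$.

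For $1\le i<I$, the $i$th term of $R_j$ has expectation
\[
O\big((t_i^{-1/4}+k^{1/4})\log p\big)=O(k^{1/4}\log p).
\]
The closing term has expectation $O(\sqrt{k\log p}\cdot k^{-1/4}\sqrt{\log p})$, which is of the same order. The last term is $O(\sqrt{\log p})$. Adding the terms completes the proof. \qed

\end{document}
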